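\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\AC}{AC$^0$}
\newcommand{\xg}{\textsc{xorgather}}

\title{Searching Ordered Sets without Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study searching and updating an ordered set of $n$ integer keys in
linear space on a RAM that cannot multiply. With multiplication,
Andersson and Thorup obtained the optimal worst-case bound of
$O(\sqrt{\log n/\log\log n})$. They asked whether it can be reached with
\AC{} operations, standard or not. We answer both forms of the question.

With non-standard \AC{} operations the answer is yes. We obtain the
{\em optimal\/} bound deterministically and in the worst case.

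With the standard \AC{} operations (addition, shifts and bitwise Boolean
operations) the answer is no. We prove a lower bound of
$\Omega(\sqrt{\log n})$, even for randomized membership queries in a
static set stored in quasi-polynomial space.

For the standard operations we also give a deterministic worst-case upper
bound of $O(\sqrt{\log n\log\log n})$. The previous bound was
$O((\log n)^{3/4+o(1)})$, and the new exponent $1/2$ is best possible.

Both upper bounds extend to finger searching with constant time finger
updates.
\end{abstract}

\section{Introduction}

\subsection{The problem}
We want to maintain a set of $n$ integer keys under the following
operations.
\begin{description}
\item[Search$(x)$] Find the largest stored key that is at most $x$, if
there is one.
\item[Insert$(x)$, Delete$(x)$] Add $x$ to the set, or take it out.
\end{description}
Andersson and Thorup \cite{AT07} support these operations
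deterministically in linear space and $O(\sqrt{\log n/\log\log n})$
worst-case time. This matches a lower bound of Beame and Fich \cite{BF02}
that holds for every instruction set.

Their structure depends on multiplication, which, unlike the other
operations it uses, has no circuits of constant depth and polynomial size.
Their paper ends with one open problem: to find the complexity of
searching with standard, or non-standard, \AC{} operations, and in
particular to decide whether the optimal bound survives.

{\em We show that the optimal bound can be attained with non-standard
\AC{} operations, but not with the standard ones. For the latter, the
complexity lies between $\Omega(\sqrt{\log n})$ and
$O(\sqrt{\log n\log\log n})$.} We do not close the remaining factor of
$\sqrt{\log\log n}$ for the standard operations.

\subsection{History}
In 1990, the fusion trees of Fredman and Willard \cite{FW93} brought the
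cost of searching in linear space down to $O(\log n/\log\log n)$. Fredman
and Willard also raised the question of what can be done in \AC. In 1996,
Andersson \cite{And96} reached $O(\sqrt{\log n})$ with exponential search
trees. In 1999, Beame and Fich \cite{BF02} settled the static problem in
polynomial space, and the worst-case dynamic bound followed in 2000
\cite{AT07}. P\u{a}tra\c{s}cu and Thorup later found the optimal
dependence on the word length, for static sets \cite{PT06} and for
randomized dynamic sets \cite{PT14}. These upper bounds all use
multiplication.

\subsection{Model of computation}
We use a RAM with words of $W\ge\log n$ bits, where a key is an unsigned
integer that fits in a word. Time counts instructions, and space is the
largest address used. We take $W$ to be a power of two known to the
program. Logarithms are binary.

The machine has conditional jumps and direct and indirect loads and
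stores. The {\em standard operations\/} are addition, subtraction,
comparison, the bitwise Boolean operations, and left and right shifts by
an amount held in a register. An {\em \AC{} operation\/} maps a constant
number of words to a word, and is computed by circuits of constant depth
and size $W^{O(1)}$ with negations and unbounded fan-in and/or gates. All
the standard operations are of this kind. When we allow {\em
non-standard\/} ones, we add a fixed finite set of them to the machine.

\subsection{Earlier work on \AC{} operations}
With non-standard operations, Andersson, Miltersen and Thorup \cite{AMT99}
implemented fusion trees. Andersson, Miltersen, Riis and Thorup
\cite{AMRT96} showed that static membership has complexity
$\Theta(\sqrt{\log n/\log\log n})$. Their upper bound does not find the
predecessor of a key that is absent.

With standard operations, Andersson \cite{And95} obtained
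$O(\sqrt{\log n})$ time in space that is not bounded in terms of $n$.
Brodnik, Miltersen and Munro \cite{BMM97} answered static membership
queries in linear space and $\sqrt{\log n}\,(\log\log n)^{1+o(1)}$ time.
Combining the two, Andersson and Thorup \cite{AT07} got
$O((\log n)^{3/4+o(1)})$ for searching in linear space. We know of no
later improvement.

Some individual tools are known to be slow with standard operations.
Locating the lowest one in a word takes $\Theta(\log\log W)$ time
\cite{BMM97}, and a fusion tree node cannot be searched in constant time
\cite{Tho03}. To our knowledge, however, no lower bound in terms of $n$
exceeded $\sqrt{\log n/\log\log n}$. It thus remained possible that
multiplication gave no advantage at all.

\subsection{Techniques and main theorems}
For the upper bounds, the following reduction lets us concentrate on
static sets and polynomial space.

\begin{theorem}[Andersson and Thorup \cite{AT07}]\label{thm:red}
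Let $k\ge2$ be a constant. Assume that $d$ keys can be preprocessed in
$O(d^{k-1})$ time and space for searches in time $S(d)$. Then a dynamic set
of $n$ keys can be kept in linear space with worst-case search and update
time $T(n)\le T(n^{1-1/k})+O(S(n))$. Outside the static structures, only
standard operations are needed.
\end{theorem}

We supply two static structures. Their construction times are independent
of $W$, and each is built with the same operations as it is searched with.

\begin{theorem}\label{thm:std}
Using standard operations, $d$ keys can be preprocessed deterministically
in $d^{O(1)}$ time and space for searches in $O(\sqrt{\log d\log\log d})$
time. Given also an operation that returns the position of the most
significant one in a word, the search time is $O(\sqrt{\log d})$.
\end{theorem}

\begin{theorem}\label{thm:ac}
Using a fixed finite set of \AC{} operations, $d$ keys can be preprocessed
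deterministically in $d^{O(1)}$ time and space for searches in
$O(\sqrt{\log d/\log\log d})$ time.
\end{theorem}

For each of these bounds, the recurrence in Theorem~\ref{thm:red} is
dominated by a geometric series.

\begin{corollary}\label{cor:dyn}
A set of $n$ keys can be maintained deterministically in linear space,
with worst-case time per search, insertion and deletion
\[
\begin{array}{ll}
O(\sqrt{\log n\log\log n}) & \text{with standard operations,}\\[2pt]
O(\sqrt{\log n}) & \text{with these and most significant bit,}\\[2pt]
O(\sqrt{\log n/\log\log n}) & \text{with non-standard \AC{} operations.}
\end{array}
\]
\end{corollary}

The last bound is optimal by \cite{BF02}. Our final theorem shows that the
standard operations cannot match it.

\begin{theorem}\label{thm:lower}
Fix a constant $c$. For every large $n$ there is a word length $W$ with
$\log W=\Theta(\sqrt{\log n}\,\log\log n)$ at which membership queries in
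static sets of at most $n$ keys take $\Omega(\sqrt{\log n})$ time with
standard operations and space $2^{(\log n)^c}$. This holds for unlimited
construction time, and for randomized structures that err with probability
$1/3$.
\end{theorem}

A dynamic search structure is in particular a static membership structure.
Its searches therefore take $\Omega(\sqrt{\log n})$ time with standard
operations, however slow we allow the updates to be.

\subsubsection{Finger search}
A finger is a pointer to a stored key. A finger update is given the key to
delete, or the key after which to insert. Andersson and Thorup
\cite{AT07} also prove a finger version of Theorem~\ref{thm:red}, again
with standard operations. From any static structure with polynomial
construction time, it gives constant time finger updates and a search time
that obeys a recurrence of the same form in the number $q$ of keys between
the finger and the target. Hence we have:

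\begin{corollary}
The three search bounds of Corollary~\ref{cor:dyn} hold for finger search
with $q$ in place of $n$, with finger updates in constant worst-case time.
\end{corollary}

\subsection{Contents}
Section~\ref{sec:ideas} gives an informal account of the proofs and of
their sources. The two static structures are built in
Sections~\ref{sec:std} and~\ref{sec:ac}. Section~\ref{sec:lower} proves the
lower bound and can be read independently of them.
Section~\ref{sec:open} states what remains open.

\section{The main ideas}\label{sec:ideas}
The exponent $3/4$ arises because a search makes many dictionary look-ups,
each of which is slow without multiplication. We arrange to hash the query
only a constant number of times.

Our hash functions are linear over $\mathrm{GF}(2)$. This lets us compute
fingerprints of all prefixes of the query together, in $O(\log W)$ steps.
Each look-up in a binary search over prefix lengths \cite{Wil83} then takes
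constant time. Prefix fingerprints are familiar from z-fast tries
\cite{BBPV09}.

If $W$ is too large for this, we hash only part of the way. As in signature
sort \cite{AHNR98}, we shrink each character of the key separately. An
error-correcting code makes this deterministic, much as in the dictionaries
of \cite{HMP01}. In $O(\log B)$ steps, the keys become short enough for a
packed B-tree \cite{And95} of degree $B$. At each node of that tree, a
parallel comparison leaves a single one somewhere in a word, and turning it
into an address takes $O(\log\log B)$ steps. The total of
$O(\log B+\log d\cdot\log\log B/\log B)$ gives Theorem~\ref{thm:std}. With
non-standard operations, the fingerprints can be computed faster and fed
into the multiway search of Beame and Fich \cite{BF02}.

The lower bound shows that the delay in forming an address is inherent. A
shift brings one stretch of a word into the address field, and an addition
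brings in one carry from far away. In $j$ steps, an address can therefore
collect only $2^j$ carries and $2^j$ stretches of older words. A similar
observation lies behind the $\Omega(\log\log W)$ bound of \cite{BMM97}. We
use random restrictions to make all such stretches nearly constant. For
$j=\frac12\log\log W$ steps, the query can then follow only $W^2$ paths.
The cells on these paths say almost nothing about a typical one of $W^5$
independent subproblems, so we can recurse into that subproblem.

Each level of this recursion costs a factor $W^5$ in the number of keys and
a factor $2^{O(j^2)}$ in the number of free bits. It delays the query by
$j$ steps, which yields $\sqrt{\log n}$. The use of circuit lower bounds
against dictionaries goes back to \cite{AMRT96}, and the passage to a
subproblem is a form of round elimination \cite{MNSW98,SV08}.

\section{Static searching with standard operations}\label{sec:std}
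Here we establish Theorem~\ref{thm:std}:
\begin{quote}\it
After polynomial preprocessing, standard operations suffice for searching
$d$ keys in $O(\sqrt{\log d\log\log d})$ time, or in $O(\sqrt{\log d})$
time if the most significant bit is available.
\end{quote}
Throughout this section and the next, $X$ is a nonempty set of at most $d$
keys of $\ell\le W$ bits, where $\ell$ is a power of two. We put
$L=\lceil\log d\rceil$ and assume that $d$ exceeds a suitable constant.
{\em Polynomial\/} means $d^{O(1)}$, with no dependence on $W$. A search
for $x$ returns its {\em rank}, the number of keys in $X$ that are at most
$x$.

All structures below are built in polynomial time and space. Masks and
shift amounts are prepared during the construction, and tables have
dimensions that are powers of two, so that indexing needs no
multiplication.

We write keys with the most significant bit first. The {\em trie\/} of $X$
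has a node for each prefix of a stored key. The longest prefix of $x$ in
the trie determines the rank of $x$: either it is $x$ itself, or it has one
child and $x$ branches the other way. When $\ell\le d$, we build the trie
explicitly and store these ranks at its nodes.

\subsection{Rearranging bits}
Index the positions of a string of length $2^p$ by $p$-bit numbers. The
string is then an array with $p$ binary {\em axes}, one for each bit of the
index. Padding with leading zeros adds new most significant axes. The next
lemma is well known \cite[Section 7.1.3]{Knu11}. It applies also to strings
that fill several words.

\begin{lemma}\label{lem:axes}
Consider the $s$ most significant axes of a string. A fixed
$\mathrm{GF}(2)$-linear map along a constant number of them can be applied
in $O(1)$ time per word. Any permutation of the $s$ axes can be applied in
$O(s)$ time per word. The masks can be prepared in $2^{O(s)}$ time per word.
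\end{lemma}
\begin{proof}
The linear map is the exclusive-or of a constant number of terms. Each term
selects the positions with one setting of the chosen axes and shifts them
to another setting. The selecting mask has at most $2^s$ runs of ones, and
a run is made with shifts and a subtraction. Exchanging two axes is such a
linear map, and a permutation is a product of fewer than $s$ exchanges.
\end{proof}

\subsection{Signatures without multiplication}
Fix a binary linear code $C_0$ that maps $2^{13}$ bits to $2^{15}$ bits and
has minimum distance at least $2^{12}$. It exists by the Gilbert--Varshamov
bound. Let $e$ be the least integer with $2^{12e}\ge4L$, and let $C$ be the
$e$-th tensor power of $C_0$. Thus a message is an $e$-dimensional array,
and it is encoded by applying $C_0$ along each dimension in turn. Distances
multiply under tensor products, so $C$ has distance at least $4L$. Its
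message length, code length and expansion factor are
\[
K_0=2^{13e},\qquad K=2^{15e}=O(L^{5/4}),\qquad b=K/K_0=O(L^{1/6}).
\]

\begin{lemma}\label{lem:sig}
Let $k,F\le d$ be powers of two with $\ell\ge kFK_0$. Divide each key $x$
into $k$ characters $x_1,\dots,x_k$ of equal length. We can construct a map
\[
\sigma(x)=\sigma_1(x_1)\cdots\sigma_k(x_k)
\]
to strings of $b\ell/F$ bits, again with $k$ characters of equal length,
such that each $\sigma_i$ is injective on $\{y_i: y\in X\}$. It is
evaluated in $O(\lceil b\ell/W\rceil\log(kFK))$ time.
\end{lemma}
\begin{proof}
Group the axes of $x$, from the most significant, into a {\em character\/}
index with $k$ values, a {\em row\/} index with $F$ values, a {\em
symbol\/} index with $K_0$ values, and an {\em offset}. For every
character, row and offset, encode the $K_0$ symbols with $C$. This takes
$e$ passes. Each pass adds two axes and applies $C_0$ along these two and
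$13$ old ones.

Next permute the axes into the order row, character, symbol, offset, where
the symbol index now has $K$ values. The result $E(x)$ is a matrix with $F$
rows. It depends linearly on $x$, and each column depends on only one
character. Take the bitwise and of $E(x)$ with a mask $M$, and let
$\sigma(x)$ be the exclusive-or of the rows, computed by halving $\log F$
times. No string has more than $b\ell$ bits, so Lemma~\ref{lem:axes} gives
the evaluation time.

It remains to choose $M$. There are at most $d^3$ triples $(y,y',i)$ with
$y,y'\in X$ and $y_i\ne y'_i$. For each of them, character $i$ of
$E(y\oplus y')$ contains a nonzero codeword, and so has at least $4L$
nonzero columns. Choose $4L$ of these. Call the triple {\em bad\/} if
$\sigma(y\oplus y')$ is zero in all its chosen columns. If no triple is
bad, every $\sigma_i$ is injective as required.

For a uniformly random $M$, the output bits in the chosen columns are
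independent and uniform. The expected number of bad triples is thus at most
$d^32^{-4L}<1$. Only the at most $4Ld^3F$ bits of $M$ in chosen columns
matter. We fix them one at a time, never increasing the conditional
expectation, and end with no bad triple. The conditional expectation is
easy to compute: an output bit is uniform as long as some one in its column
has an unfixed mask bit, and otherwise it is determined.

The time for this does not depend on $W$. To choose the columns, take the
bitwise or of the rows, keep character $i$, and repeatedly isolate the
lowest one of the resulting string $u$ as $u\wedge(-u)$. A column is
represented by this one-bit string. Its $F$ entries, and the corresponding
bits of $M$, are accessed by shifting and masking.
\end{proof}

\subsection{Shortening the keys}

\begin{lemma}\label{lem:short}
Let $R$ be a power of two with $2\le R\le\sqrt d$ and $\ell\ge R^2K$. A
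search in $X$ reduces to two searches in sets of at most $d$ keys of
$\ell/R$ bits, plus $O(\lceil b\ell/W\rceil\log(RK))$ time. The two sets
come from a family of polynomial size fixed during the construction.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sig} with $k=R$ and $F=bR$. Both the signatures and
the characters then have $\ell/R$ bits. The first search is for $\sigma(x)$
in $\sigma(X)$.

Let $p$ be the largest number of leading characters that $x$ shares with a
stored key, say $y^*$. Then $\sigma(x)$ and $\sigma(y^*)$ share at least
$p$ leading characters. The longest common prefix of $\sigma(x)$ with a
member of $\sigma(X)$ is attained at one of its two neighbours in sorted
order. So some neighbour $\sigma(y)$ also shares these $p$ characters. As
the $\sigma_i$ are injective on stored characters, $y$ agrees with $y^*$,
and hence with $x$, on the first $p$ characters.

We therefore compare $x$ with the stored keys of both neighbours. A binary
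search counts the common leading characters in $O(\log R)$ time. The larger
count is $p$, and we let $y$ be a key attaining it. If $p=R$, then $x=y$
and we are done.

Otherwise, let $X_{y,p}$ be the set of characters in position $p+1$ of the
stored keys that share their first $p$ characters with $y$. The second
search is for $x_{p+1}$ in $X_{y,p}$. It is not a member, by the maximality
of $p$. Hence $y$, $p$ and the rank of $x_{p+1}$ determine the rank of $x$,
which we read from a table. There are at most $dR$ sets $X_{y,p}$.
\end{proof}

\subsection{Packed B-trees in polynomial space}
The following version of the packed B-tree \cite{And95} avoids large
tables. It decodes a one-bit word in the manner of \cite{BMM97}.

\begin{lemma}\label{lem:packed}
Let $B$ be a power of two with $4\le B\le d$, and let $2\le\ell\le W/B^3$.
We can search $X$ in time $O(\log B+(L/\log B)\log\log B)$. If the most
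significant bit is available, the factor $\log\log B$ disappears.
\end{lemma}
\begin{proof}
Use a B-tree of degree $B$ and height $O(L/\log B)$ whose leaves are the
possible ranks. A node has splitters $0=s_0\le s_1\le\dots\le s_B=2^\ell$,
and we must find the $j$ with $s_j\le x<s_{j+1}$.

Let $g$ be the least power of two that is at least $\log B$. A word has
room for $g$ blocks of $\Lambda=2\ell B$ bits, each consisting of $B$
fields of $2\ell$ bits. At the start of the search, we use $O(\log B)$
doublings to build a word $z$ with $2^\ell+x$ in every field. A node stores
words $P$ and $P'$ that hold $s_j$ and $s_{j+1}$, respectively, in field
$j$ of every block. In
\[
(z-P)\wedge\neg(z-P'),
\]
bit $\ell$ of field $j$ is one exactly for the desired $j$. Clear all other
bits of the fields. A most significant bit operation on the lowest block
would now give $j$ in constant time.

Without that operation, we keep in block $i$ only the fields whose number
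has a one in bit $i$. Block $i$ is then nonzero exactly if bit $i$ of the
desired $j$ is one. Adding $2^{\Lambda-1}-1$ to every block carries this
information into the top bit of the block. After a mask and a shift, we
have a word $u$ with bit $i$ of $j$ in position $i\Lambda$, and zeros
elsewhere. Now set
\[
u\leftarrow u\vee\bigl(u\gg2^s(\Lambda-1)\bigr)
\qquad\text{for }s=0,\dots,\log g-1 .
\]
This copies position $i\Lambda$ to the positions $(i-a)\Lambda+a$ for
$0\le a<g$. Such a position lies in $[0,g)$ only if $a=i$. The lowest $g$
bits of $u$ therefore form the number $j$, and we have spent
$O(\log\log B)$ time at the node.
\end{proof}

\subsection{Fingerprints for all prefixes}
Given $a_1,\dots,a_\ell\in\{0,1\}^m$, define the {\em fingerprint\/} of a
bit string $u_1\cdots u_i$ with $i\le\ell$ to be
$\phi(u)=u_1a_1\oplus\dots\oplus u_ia_i$.

\begin{lemma}\label{lem:greedy}
Let $Y$ be a set of at most $q$ strings of length $\ell$, and let
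$2^m>q^2$. In time polynomial in $2^m$ and $\ell$, we can choose the $a_i$
so that distinct prefixes of equal length of strings in $Y$ have distinct
fingerprints.
\end{lemma}
\begin{proof}
Choose the $a_i$ in order. Let $a_i$ avoid the at most $q^2$ values
$\phi(u)\oplus\phi(u')$, where $u$ and $u'$ are prefixes of length $i-1$,
possibly equal. Two distinct prefixes of length $i$ with the same last bit
are separated by induction. Two with different last bits are separated by
the choice of $a_i$.
\end{proof}

From now on, $m$ is the power of two with $2L<m\le4L$. Suppose that
$\ell\le d$ and $m\ell\le W$, and apply Lemma~\ref{lem:greedy} to $X$. The
{\em fingerprint word\/} of $x$ has $\ell$ fields of $m$ bits, with the
fingerprint of the $i$-bit prefix of $x$ in the $i$-th field from the left.

\begin{lemma}\label{lem:prefix}
Let $\ell\le d$ and $m\ell\le W$. Given the fingerprint word of $x$, we can
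find any specified prefix of $x$ in the trie, or report it absent, in
constant time. With standard operations, we can compute the fingerprint
word and search $X$ in $O(\log(m\ell))$ time.
\end{lemma}
\begin{proof}
A table of size $\ell2^m$, indexed by length and fingerprint, gives the
only trie node that can equal the prefix. One comparison with the actual
prefix decides the matter, so there are no false matches.

To compute the fingerprint word, add $\log m$ axes to $x$ and make them the
least significant ones, using Lemma~\ref{lem:axes}. The resulting word $z$
has the $i$-th bit of $x$ at the bottom of field $i$. The word $(z\ll m)-z$
has that bit throughout the field. Let $z$ be its bitwise and with the
concatenation $a_1\cdots a_\ell$. Then set $z\leftarrow z\oplus(z\gg2^sm)$
for $s=0,\dots,\log\ell-1$. This replaces each field by the exclusive-or of
itself and all fields to its left. Finally, a binary search over the
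lengths finds the longest prefix of $x$ in the trie.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:std}}\label{ssec:finish}
We start with $\ell=W$ and distinguish two cases.

\paragraph{Short words: $W\le L^8$.}
For each length, we build a dictionary over the prefixes of that length,
padded to $W$ bits. If $W\ge K$, Lemma~\ref{lem:sig} with $k=1$ and
$F=W/K_0$ gives them distinct signatures of $K$ bits, computed in
$O(L^{1/6}\log L)$ time. If $W<K$, a prefix is its own signature. Store the
signatures in a trie with $L$-bit digits and a full table at every node.
This trie has depth $O(L^{1/4})$, and its leaves hold the prefixes for a
final comparison. A binary search over the lengths makes $O(\log L)$
look-ups, for a total time of $O(L^{1/4}\log L)$.

\paragraph{Long words: $W>L^8$.}
Let $R_0$ be the power of two with $L^3\le R_0<2L^3$. As $W\ge R_0^2K$,
Lemma~\ref{lem:short} applies. In $O(L^{1/6}\log L)$ time, it leaves us
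with two searches on keys of length
\begin{equation}\label{eq:room}
\ell=W/R_0\le W/L^3 .
\end{equation}
In particular, $b\ell\le W$ and $m\ell\le W$. Put
$B=2^{\lceil\sqrt{L\log L}\,\rceil}$, so that $B=d^{o(1)}$.

If $\ell<B^6K$, then $\ell\le d$, and Lemma~\ref{lem:prefix} performs each
search in $O(\log B)$ time. Otherwise we apply Lemma~\ref{lem:short} once
more, with $R=B^3$. This costs $O(\log B)$ time, since $b\ell\le W$. The
four remaining searches are done by Lemma~\ref{lem:packed}, in time
\[
O\bigl(\log B+(L/\log B)\log\log B\bigr)=O(\sqrt{L\log L}).
\]
If the most significant bit is available, we instead take
$B=2^{\lceil\sqrt L\,\rceil}$ and get $O(\sqrt L)$. We have used
Lemma~\ref{lem:short} to depth at most two, so the construction is
polynomial. {\bf Theorem~\ref{thm:std} is now proved.}

\medskip
For later use, note that when $W\le d$ we may always apply
Lemma~\ref{lem:prefix} directly after (\ref{eq:room}). This gives a search
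time of
\begin{equation}\label{eq:logW}
O(\log W+L^{1/4}\log L).
\end{equation}

\section{Static searching with non-standard operations}\label{sec:ac}
We turn to Theorem~\ref{thm:ac}:
\begin{quote}\it
After polynomial preprocessing, a fixed set of \AC{} operations suffices
for searching $d$ keys in $O(\sqrt{\log d/\log\log d})$ time.
\end{quote}

\subsection{The operations}
First, we include the operations needed for fusion nodes.

\begin{lemma}[\cite{FW93,AMT99}]\label{lem:fusion}
There are a constant $\gamma>0$ and a finite set of \AC{} operations with
which any $q\le W^\gamma$ keys can be preprocessed in $q^{O(1)}$ time and
space for constant time searches.
\end{lemma}

We add one further operation, \xg$(z,P)$. Let $\lambda=\log W$ and
$N=\lfloor W/(2\lambda^2)\rfloor$. The word $P$ is read as $N$ rows of
$\lambda$ entries, where an entry is a flag and a $\lambda$-bit position.
For $i<N$, bit $i$ of the result is the exclusive-or of the bits of $z$ at
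the flagged positions of row $i$. The other bits are zero.

Selecting one bit of $z$ and taking the parity of $\lambda$ bits both have
depth-two circuits with $O(W)$ gates, so \xg{} is in \AC. It evaluates any
linear map that has at most $N$ output bits, each depending on at most
$\lambda$ input bits.

\subsection{Very long and very short words}
If $\lambda\ge\sqrt{L\log L}$, a B-tree of fusion nodes has search time
$O(1+L/\lambda)=O(\sqrt{L/\log L})$. If $\lambda\le L^{1/3}$, then
(\ref{eq:logW}) gives $O(L^{1/3})$. So we may assume
\[
L^{1/3}<\lambda<\sqrt{L\log L}.
\]
Then $L^8<W\le d$. As in Section~\ref{ssec:finish}, we spend
$O(L^{1/6}\log L)$ time to reduce the key length to (\ref{eq:room}). This
ensures that $m\ell\le N$.

The fingerprint word of $x$ can now be computed in
$O(\lambda/\log\lambda)$ time. One \xg{} places the $i$-th bit of $x$ times
$a_i$ in field $i$. For $s=0,1,\dots,\lceil\log_\lambda\ell\rceil-1$,
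another \xg{} replaces every field $i$ by the exclusive-or of the existing
fields among $i,\,i-\lambda^s,\dots,i-(\lambda-1)\lambda^s$. We do this
once per search.

\subsection{Multiway search on the fingerprints}
We follow the scheme of Beame and Fich \cite{BF02}, in which every round
reduces either the number of keys or the range of lengths. What we must
show is that, given the fingerprint word, a round takes constant time
without multiplication.

Let $r=\lceil L^{1/3}\rceil$ and $q=2^{\lceil L/r\rceil}$. The {\em
weight\/} of a trie node is the number of keys below it. The search
maintains a pair $(v,g)$, where $v$ is a trie node that is a prefix of $x$,
and the longest prefix of $x$ in the trie has length less than $|v|+g$. It
starts with the root and $g=\ell+1$, and it stops when $g=1$.

For a pair with $g>1$, put $s=\lceil g/r\rceil$. The {\em checkpoints\/}
are the at most $r$ depths $|v|+is$ with $0\le is<g$. A descendant of $v$
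at a checkpoint is {\em heavy\/} if it has at least a fraction $1/q$ of the
weight of $v$. In particular, $v$ is heavy, and each checkpoint has at most
$q$ heavy nodes.

\begin{lemma}\label{lem:round}
Given $(v,g)$ and the fingerprint word, the deepest heavy prefix of $x$ can
be found in constant time.
\end{lemma}
\begin{proof}
The heavy nodes at a checkpoint have distinct $m$-bit fingerprints. Apply
Lemma~\ref{lem:greedy} to these fingerprints. This gives a linear map to
{\em labels\/} of $2\lceil L/r\rceil+1$ bits that keeps them distinct.

Consider the labels of the prefixes of $x$ at all the checkpoints. Together
they have $O(L)$ bits, and each bit is the exclusive-or of at most
$m\le\lambda^4$ bits of the fingerprint word. Four \xg{} operations compute
them, with intermediate results of $O(L^2)\le N$ bits.

Use the concatenated labels as an index into a table of polynomial size
that belongs to $(v,g)$. At each checkpoint, at most one heavy node has the
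indicated label. The index thus singles out at most $r$ {\em candidates},
which include every heavy prefix of $x$.

The integers that have a given candidate as a prefix form a half-open
interval. The table entry points to a fusion node over the at most
$2r\le W^\gamma$ endpoints of these intervals. The rank of $x$ among the
endpoints determines exactly which candidates are prefixes of $x$. For each
rank we store the deepest one.

There are $O(d\ell^2)$ pairs $(v,g)$, and $\ell\le d$. Hence all the tables
can be built in polynomial time.
\end{proof}

Let $u$ be the node found by Lemma~\ref{lem:round}. If there is a
checkpoint after $|u|$, we look up the prefix $u'$ of $x$ at the next one,
in constant time by Lemma~\ref{lem:prefix}. If $u'$ is in the trie, then it
is not heavy, and we continue with $(u',\,|v|+g-|u'|)$. In all other cases
we continue with $(u,\,\min\{s,\,|v|+g-|u|\})$. Either way the invariant is
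preserved.

Neither the weight of $v$ nor $g$ ever increases. A round of the first kind
divides the weight by more than $q$, so there are at most $\log_qd\le r$ of
them. A round of the second kind reduces $g$ to at most $\lceil g/r\rceil$,
so there are at most $\lceil\log_r(\ell+1)\rceil$ of them. Since
$\log\lambda$ and $\log r$ are both $\Theta(\log L)$, the whole search takes
time
\[
O(L^{1/3}+\lambda/\log L)=O(\sqrt{L/\log L}).
\]
{\bf This proves Theorem~\ref{thm:ac}, and with it
Corollary~\ref{cor:dyn}.}

\section{A lower bound for standard operations}\label{sec:lower}
It remains to prove Theorem~\ref{thm:lower}:
\begin{quote}\it
For a suitable word length, static membership in quasi-polynomial space
takes $\Omega(\sqrt{\log n})$ time with standard operations, even with
randomization.
\end{quote}
The notation of this section is independent of the previous two. Write
$W=2^\lambda$ and set
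\[
j=\lfloor\tfrac12\log\lambda\rfloor,\qquad
p=2^{-14j^2},\qquad
h=\lfloor\lambda/(28j^2)\rfloor,\qquad
\beta=W^5 .
\]
Given $n$, choose the largest $\lambda$ for which $\beta^h\le n$. Since
$\log\beta^h=\Theta((\lambda/j)^2)$, we have
\begin{equation}\label{eq:hj}
hj=\Theta(\lambda/j)=\Theta(\sqrt{\log n}),
\end{equation}
and $\lambda=\Theta(\sqrt{\log n}\,\log\log n)$. Let
$\omega=\max\{\lambda,\lceil(\log n)^c\rceil+1\}$. Then
$\omega=\lambda^{O(1)}$, and every address is below $2^\omega$. All
estimates below are for sufficiently large $n$.

\subsection{Programs as trees}
For a word $u$ and an integer $s$, the {\em window\/} $u[s]$ consists of
the bits of $u$ in positions $s,\dots,s+\omega-1$. Positions outside
$[0,W)$ are read as zero.

A {\em tree program\/} keeps a list of words, initially just the query $x$,
and has access to a read-only table of $W$-bit cells. It is a rooted tree
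with answers at the leaves and three kinds of internal node.
\begin{description}
\item[Compute] Append a word to the list. It may be a constant, a bitwise
Boolean function or the sum of two words in the list, or a word in the list
shifted by a fixed amount in $[-W,W]$.
\item[Inspect] Branch on a fixed window $u[s]$, where $u$ is in the list
and $0\le s<W$.
\item[Probe] Branch on the content of a fixed cell of the table.
\end{description}
Everything called fixed may vary freely from node to node.

\begin{lemma}\label{lem:tree}
A deterministic query algorithm that takes time $t$ with standard
operations can be simulated by a tree program of depth $O(t)$. The tree
does not depend on the stored set.
\end{lemma}
\begin{proof}
The table is the memory at the start of the query. Subtraction is
$u-v=\neg(\neg u+v)$. The comparison $u<v$ is decided by inspecting the top
bits of $u$, $v$ and $u-v$, and equality by two comparisons. For a shift,
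compare the amount with $W$ and inspect its lowest window. The amount is
then fixed by the path.

For a load or a store, inspect the lowest window of the address, which is
then also fixed. A store merely records which word of the list now occupies
the cell, and a later load from that cell reuses the word. Any other load
is a probe, after which the content is appended as a constant.
\end{proof}

\subsection{The hard distribution}
A {\em subcube\/} of $\{0,1\}^W$ fixes some coordinates and leaves the
others free. In a {\em random $p$-subcube\/} of a subcube $Q$, each free
coordinate of $Q$ independently stays free with probability $p$, and is
otherwise fixed to a uniform bit. A random $p_2$-subcube of a random
$p_1$-subcube is a random $p_1p_2$-subcube.

An {\em instance of height $0$ over $Q$\/} is a leaf, consisting of a
uniform point of $Q$ and an independent uniform bit. An {\em instance of
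height $i>0$ over $Q$\/} consists of $\beta$ independent pairs
$Y_a=(Q_a,T_a)$. Here $Q_a$ is a random $p$-subcube of $Q$, and $T_a$ is an
instance of height $i-1$ over $Q_a$. The query is the point of a uniformly
chosen leaf, and the correct answer is the bit of that leaf.

\subsection{A phase has few paths}
A {\em state\/} is a subcube $Q$ together with a list of at most $\lambda$
words, each a function of $x\in Q$. A {\em comb\/} is a set of positions of
the form
\[
\Bigl\{\,s_0+\sum_{i\in E}s_i+f\ :\ E\subseteq\{1,\dots,j\},\
0\le f<\omega\Bigr\}\cap[0,W),
\]
where $0\le s_0<W$ and $s_1,\dots,s_j\in[-W,W]$ are integers. There are at
most $W(2W+1)^j$ combs, each with at most $2^j\omega$ positions. Put
$\Delta=6\lambda$ and $k=\lfloor\lambda/j\rfloor$.

\begin{definition}\label{def:good}
A state is {\em good\/} if
\begin{itemize}
\item[(i)] each bit of each word is computed on $Q$ by a decision tree of
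depth at most $\Delta$ in the bits of $x$, and
\item[(ii)] for each comb, the bits of all the words at the positions of
the comb jointly take at most $2^k$ values on $Q$.
\end{itemize}
\end{definition}

Start a tree program from a state, and call its first $j$ steps a {\em
phase}. For a given table, the {\em outline\/} of the phase is the set of
paths followed in it as $x$ ranges over $Q$. A probe node has only one
child within the outline. Consequently, the outline and $x$ determine the
path of $x$, with no further reference to the table.

\begin{lemma}\label{lem:paths}
From a good state, the outline has at most $W^2$ paths, whatever the table.
\end{lemma}
\begin{proof}
Consider an inspect node in the phase, reading a window at position $s_0$.
The compute steps leading to this node are fixed. We trace the window back
through them to the words of the state.

A window of a bitwise function of $u$ and $v$ is determined by the same
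windows of $u$ and $v$. The window $(u+v)[s]$ is determined by $u[s]$,
$v[s]$ and the carry into position $s$. A window of a shifted word is
determined by one window of the original, displaced by the shift amount.

Unfolding these rules gives a binary tree of depth at most $j$. It has
fewer than $2^j$ internal nodes, each contributing at most one carry bit.
Its leaves are constants or windows in words of the state. A branch of this
tree uses each compute step at most once, so every such window starts at
$s_0$ plus a subset sum of the shift amounts in the phase. All of them thus
lie in one comb. By (ii), the inspected window takes at most $2^{k+2^j}$
values on $Q$.

Compute and probe nodes have one child in the outline. Hence the number of
paths is at most $2^{j(k+2^j)}\le2^{2\lambda}$, using $jk\le\lambda$ and
$j2^j\le j\sqrt\lambda\le\lambda$.
\end{proof}

\subsection{Restoring a good state}
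We use H{\aa}stad's switching lemma \cite{Has86} in the following form
\cite[Section 4.4]{OD14}. Let a function be given by a DNF or CNF of width
$\Delta$. On a random $p_0$-subcube, its decision tree depth is at least
$s$ with probability at most $(5p_0\Delta)^s$. We also need a simpler,
standard fact, for functions with an arbitrary range.

\begin{lemma}\label{lem:dt}
Let a function have a decision tree of depth $m$. On a random
$p_0$-subcube, it has a decision tree of depth less than $s$, except with
probability $(2mp_0)^s$.
\end{lemma}
\begin{proof}
We may assume that no path reads a coordinate twice. Prune the tree
according to the fixed coordinates, and draw a uniform point $y$ from the
subcube. If the pruned tree has depth at least $s$, then with probability
at least $2^{-s}$ the path of $y$ reads at least $s$ free coordinates. On
the other hand, $y$ is independent of the set of coordinates left free. Its
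path therefore reads at least $s$ of them with probability at most
$\binom{m}{s}p_0^s\le(mp_0)^s$.
\end{proof}

Put $\varepsilon=2/W+2^{-2j^2}$.

\begin{lemma}\label{lem:restore}
Consider a state on $Q$ that satisfies (i) and has at most $\lambda-j$
words. Fix an outline with at most $W^2$ paths, and let $Q'$ be a random
$p$-subcube of $Q$. With probability at least $1-\varepsilon$, all
$x\in Q'$ follow the same path, and the state on $Q'$ at the end of this
path is good.
\end{lemma}
\begin{proof}
We draw $Q'$ in two stages, with
\[
p_1=(10\Delta)^{-5j}\ge2^{-11j^2}
\qquad\text{and}\qquad
p_2=p/p_1\le2^{-3j^2}.
\]

Regard each path of the outline as a straight-line program, defined for all
$x\in Q$. Each compute step has a circuit with $O(W^2)$ and/or gates in
five layers, not counting negations. For an addition, three layers give the
carries
\[
\bigvee_{f<i}\Bigl(u_f\wedge v_f\wedge\bigwedge_{f<g<i}(u_g\vee v_g)\Bigr),
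\]
and two more give the bits of the sum. Over all the paths, we have at most
$W^5$ gates in at most $5j$ layers, whose inputs are bits of the state.

In the first stage we take a random $1/(10\Delta)$-subcube $5j$ times, once
for each layer. If the inputs of a gate have decision trees of depth at
most $\Delta$, then the gate is a DNF or CNF of width $\Delta$. By the
switching lemma, it has decision tree depth at most $\Delta$ on the next
subcube, except with probability $2^{-\Delta}=W^{-6}$. Thus, except with
probability $1/W$, condition (i) holds after the first stage for all words
on all paths. It continues to hold on any smaller subcube.

Now let $m=\lambda2^j\omega\Delta$. Since $m=\lambda^{O(1)}=2^{O(j)}$, we
have $2mp_2\le2^{-2j^2}$. The path of $x$ is computed by a decision tree of
depth at most $j\omega\Delta\le m$, which evaluates the inspected windows
in turn. By Lemma~\ref{lem:dt} with $s=1$, the second stage makes the path
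constant except with probability $2^{-2j^2}$.

Finally, fix a path and a comb. The bits of all the words at the positions
of the comb are jointly computed by a decision tree of depth at most $m$.
By Lemma~\ref{lem:dt} with $s=k$, they take at most $2^k$ values on $Q'$,
except with probability $2^{-2j^2k}\le W^{-1.9j}$. The number of choices of
path and comb is at most $W^3(2W+1)^j\le W^{1.5j}$. So (ii) holds at the
end of every path, except with probability $1/W$.
\end{proof}

\subsection{Eliminating the phases}
Put $\delta=\varepsilon+W^{-1/2}$. As $h\le\lambda<2^{2j+2}$, we have
$h\delta=o(1)$. Note also that $hj+1\le\lambda$.

\begin{lemma}\label{lem:elim}
Let $0\le i\le h$. Start a tree program of depth at most $ij$ from a good
state on $Q$ with at most $1+(h-i)j$ words. Let its table be any function
of a random instance of height $i$ over $Q$. Then it answers the random
query correctly with probability at most $\frac12+i\delta$.
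\end{lemma}
\begin{proof}
We use induction on $i$. By averaging, the statement for a given $i$
extends to tables that also depend on independent random choices. For
$i=0$, the answer is a constant, while the correct answer is a uniform bit.

Let $i>0$, and pad all paths of the program to length $ij$. Let $\Pi$ be
the outline of the first phase. It is a function of the instance
$(Y_1,\dots,Y_\beta)$. The phase has at most $2^{jW}$ paths altogether, and
by Lemma~\ref{lem:paths}, $\Pi$ contains at most $W^2$ of them. Its entropy
is therefore at most $W^2(jW+1)\le W^4$. Since the $Y_a$ are independent,
\[
\frac1\beta\sum_{a=1}^{\beta}I(\Pi;Y_a)\le\frac{W^4}{\beta}=\frac1W ,
\]
where $I$ denotes mutual information. Let $a$ be the uniform index of the
pair containing the query leaf. Let $\widetilde Y$ be a fresh pair,
distributed as $Y_1$ and independent of $(a,\Pi)$. By Pinsker's inequality
and concavity, the triples $(a,\Pi,Y_a)$ and $(a,\Pi,\widetilde Y)$ are
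within total variation distance $W^{-1/2}$.

Consider the following experiment on a triple $(a,\Pi,Y)$ with
$Y=(Q',T')$. Draw a complete instance, conditioned on having outline $\Pi$
and $a$-th pair $Y$, and take its table. If the condition is impossible,
take an arbitrary table. Independently, draw the query $x$ from a uniform
leaf of $T'$. Follow the path that $\Pi$ assigns to $x$, and run the rest
of the program on the table.

On the triple $(a,\Pi,Y_a)$, this experiment reproduces the original
execution. Replacing $Y_a$ by $\widetilde Y$ changes the probability of a
correct answer by at most $W^{-1/2}$. After the replacement, fix $a$ and
$\Pi$. Then $Q'$ is a random $p$-subcube of $Q$. By
Lemma~\ref{lem:restore}, except with probability $\varepsilon$, all of $Q'$
follows one path into a good state, with at most $j$ new words.

Fix such a $Q'$. What remains is a single tree program of depth $(i-1)j$,
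started from a good state on $Q'$. The instance $T'$ is a random instance
of height $i-1$ over $Q'$, and the table depends only on $T'$ and on
independent random choices. By induction, the answer is correct with
probability at most $\frac12+(i-1)\delta$. Adding $\varepsilon$ and
$W^{-1/2}$ gives the claim.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:lower}}
Let $Q$ be a random $p$-subcube of $\{0,1\}^W$, and draw an instance of
height $h$ over $Q$. The stored set consists of the points of the leaves
whose bit is one. It has at most $\beta^h\le n$ keys.

Consider two distinct leaves. Each coordinate is free in the subcube of
their nearest common ancestor with probability at least $p^h\ge W^{-1/2}$.
In that case, the two points differ in the coordinate with probability
$1/2$. The coordinates are independent, so the points coincide with
probability at most $e^{-\sqrt W/2}$. Hence, except with probability
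$ne^{-\sqrt W/2}=o(1)$, no other leaf has the same point as the query leaf.
Membership of the query then equals the bit of its leaf.

Suppose that a randomized structure answers each membership query in time
$t$ with error probability at most $1/3$. Fix the random choices of its
construction and of its query algorithm so that the error on our
distribution is at most $1/3$. Lemma~\ref{lem:tree} gives a tree program of
depth $O(t)$ that finds the bit of the query leaf with probability at least
$2/3-o(1)$.

The initial state, with the single word $x$ on the full cube, satisfies
(i). Apply Lemma~\ref{lem:restore} to one path that computes nothing. It
shows that the word $x$ on $Q$ is a good state, except with probability
$\varepsilon$. If the program had depth at most $hj$, Lemma~\ref{lem:elim}
would bound its success probability by
$\frac12+h\delta+\varepsilon=\frac12+o(1)$. Its depth therefore exceeds
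$hj$, and (\ref{eq:hj}) gives $t=\Omega(\sqrt{\log n})$.
{\bf Theorem~\ref{thm:lower} follows.}

\section{An open problem}\label{sec:open}
For the standard operations, a factor of $\sqrt{\log\log n}$ separates
Corollary~\ref{cor:dyn} from Theorem~\ref{thm:lower}, both for searching
and for membership. In the upper bound, this factor comes entirely from
decoding the outcome of a parallel comparison. In the lower bound, we allow
every addition the full power of a constant-depth circuit when we apply the
switching lemma. Which of the two can be improved, and is the answer the
same for searching as for membership?

\end{document}
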